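\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\T{\mathbb T}
\def\Ci{{\rm C}}\def\Cw{{\rm C}^*}
\def\ph{\varphi}\def\eps{\varepsilon}\def\jT{\mathscr T}

\title{Dynamical complexity of analytic integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Marco's two complexity indices, or polynomial entropies, for real-analytic integrable systems with $\ell$ degrees of freedom and degenerate singularities. We prove that the weak index is at most $\ell$ whenever the orbits of the joint flow are isolated. This covers all analytic strongly integrable systems on compact manifolds, with no decomposability assumption. Examples show that neither analyticity nor isolation can be dropped. We then bound the complexity index by $2\ell(\ell+1)$ on every compact closure of a union of Liouville tori, with no assumption on the singularities. We finally construct systems whose index is arbitrarily close to $2(\ell-2)(\ell-3)$, so that the optimal bound is $2\ell^2+O(\ell)$.
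\end{abstract}

\tableofcontents

\section{Introduction}

On each Liouville torus an integrable flow is a translation. Its complexity therefore comes from the way the tori are arranged and the way they degenerate. To measure it, Marco introduced in \cite{M1,M2} the complexity index $\Ci$ and the weak complexity index $\Cw$, also known as the polynomial entropy and the weak polynomial entropy.

The main theorem of \cite{M1} states that $\Cw\leq\ell$ for a \emph{decomposable} system with $\ell$ degrees of freedom on a compact manifold. Decomposability consists of strong integrability, a condition on the singularities which goes back to Paternain \cite{P}, and two dynamical assumptions. These are a normal form on the neutral tori and a contracting fibered structure along the asymptotic orbits. One would like to remove them, and also to bound $\Ci$. The latter index was computed for Morse Hamiltonians on surfaces in \cite{M1,M2}, and on energy levels of Bott systems with two degrees of freedom by Labrousse and Marco \cite{LM}.

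Smooth integrability alone gives no bound, since Bolsinov and Taimanov \cite{BT} found examples with positive topological entropy. The analytic case was understood only recently. Chen and Jiang \cite{CJ} proved that analytically integrable geodesic flows have zero entropy, through a polynomial bound on the number of connecting geodesics. Liu, Liu and Zhang \cite{LLZ} proved that the entropy vanishes on the compact regular energy levels of any analytic integrable system. These theorems do not bound either index. We fix our notation before describing our results.

\medskip
{\bf 1. Symplectic notions.} An integrable system $(M,\Omega,H,F)$ consists of a symplectic manifold of dimension $2\ell$, a function $H$, and a map $F=(f_1,\dots,f_\ell)$ of rank $\ell$ on a dense open set, such that all these functions are in involution. It is \emph{analytic} if all the data are real-analytic. We write $\ph^t$ for the flow of $H$ and set $\ph=\ph^1$. The fields $X^{f_i}$ generate the \emph{joint flow}, whose $d$-dimensional orbits lie in
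$$\Sigma_d=\{x\in M\mid {\rm rank}\,F(x)=d\}.$$
The system is \emph{strongly integrable} if each nonempty $\Sigma_d$ is an embedded symplectic submanifold of dimension $2d$ on which the restriction of $F$ has rank $d$.

We call an orbit of the joint flow \emph{isolated} if it is a connected component of some $\Sigma_d\cap F^{-1}(c)$. For a strongly integrable system all orbits are isolated, because $\Sigma_d\cap F^{-1}(c)$ is then a $d$-dimensional manifold in which the orbits are open.

A \emph{Liouville torus} is a compact orbit of dimension $\ell$; it is always isolated. A \emph{Liouville region} is a compact set which is the closure of a union of Liouville tori. By Sard's theorem, a compact $M$ is a Liouville region. For the same reason, if $H=f_1$, every compact component of a regular energy level is contained in a Liouville region.

\medskip
{\bf 2. The complexity indices.} Let $\ph$ act on a compact metric space $(X,d)$, and set $d_N(x,y)=\max_{0\leq n<N}d(\ph^nx,\ph^ny)$. An $(N,\eps)$-ball is a ball of radius $\eps$ for $d_N$. If $G_N(Y,\eps)$ is the least number of such balls covering $Y\subset X$, then
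$$\Ci(\ph,Y)=\lim_{\eps\to0}\limsup_{N\to\infty}\frac{\log G_N(Y,\eps)}{\log N}.$$
Next, let $\Delta(Y,\eps,s)$ be the limit as $N\to\infty$ of the infimum of $\sum_iN_i^{-s}$ over all countable coverings of $Y$ by $(N_i,\eps)$-balls with $N_i\geq N$. Then
$$\Cw(\ph,Y)=\lim_{\eps\to0}\ \inf\{s\geq0\mid\Delta(Y,\eps,s)=0\}.$$
By \cite[Section 2]{M1}, both indices are monotone in $Y$ and are unchanged by restriction to a compact invariant set containing $Y$. Moreover $\Cw\leq\Ci$, and $\Cw(\ph,\bigcup_nY_n)=\sup_n\Cw(\ph,Y_n)$ for countable unions. Our lower bounds rely on two immediate remarks.

\smallskip
(R1) Let $\mu$ be an outer measure with $\mu(Y)>0$. If, for some $\eps>0$, the $(N,\eps)$-balls have measure $O(N^{-s})$ uniformly, then $\Cw(\ph,Y)\geq s$.

(R2) For a flow, the orbits of two points in the same $(N,\eps)$-ball are $\eps'$-close at all real times in $[0,N-1]$, where $\eps'\to0$ as $\eps\to0$.

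\medskip
{\bf 3. Organization and main results of the paper.} Section 2 describes the families of isolated orbits of an analytic system. For the Liouville tori of a geodesic flow this description is due to Chen and Jiang \cite{CJ}, who combined Hardt's theorem, parameter integrals and integer winding vectors. We extend it to singular and non-compact orbits.

In Section 3 we prove that $\Cw\leq\ell$ on every compact union of isolated orbits of an analytic system (Theorem \ref{th:weak}). In the analytic category this removes both dynamical assumptions of Marco's theorem and weakens the geometric one. We then show that both remaining hypotheses are needed. There is a $C^\infty$ strongly integrable system on $(S^2)^4$ with $\Cw=\infty$ (Proposition \ref{prop:smooth}). There are also analytic systems with $\Cw$ arbitrarily close to $2\ell-6$, or larger, on a Liouville region (Proposition \ref{prop:analytic}).

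In Section 4 we make no assumption on the singularities. We prove that $\Ci\leq2\ell(\ell+1)$ on every Liouville region of an analytic system, which strengthens the zero entropy theorems of \cite{CJ,LLZ}. We also prove that no bound smaller than $2(\ell-2)(\ell-3)$ can hold (Theorem \ref{th:strong}). In particular the index may be much larger than the dimension of the phase space.

The upper bounds apply in particular to compact manifolds. The two analytic examples, however, live on compact invariant subsets of non-compact manifolds, and their integral maps are not proper. We do not know whether such examples exist with $M$ compact.

\section{The structure of analytic integrable systems}

In this section we reduce the dynamics on isolated orbits to finitely many tame functions and one integer vector. We also prove a covering lemma.

\subsection{Definable sets}

``Subanalytic'' means globally subanalytic. ``Definable'' refers to the o-minimal structure $\R_{\rm an,exp}$ \cite{DMM}, which contains the subanalytic sets. We use the basic theory of \cite{vdD} freely, together with the following results.

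\smallskip
(D1) \emph{Hardt's theorem} \cite[Chapter 9]{vdD}. Let $f:X\to\R^\ell$ be continuous and subanalytic, and let $X'\subset X$ be subanalytic. Then $f(X)$ has a finite subanalytic partition such that, over each piece $V$, the pair $(X,X')$ is subanalytically homeomorphic to a product $V\times(Y,Y')$, with $f$ corresponding to the projection.

\smallskip
(D2) \emph{Integration} \cite{CLR,CM}. If $g(x,u)$ is subanalytic, and integrable in $u\in[0,1]$ for every $x$, then $x\mapsto\int_0^1g(x,u)\,du$ is definable.

\smallskip
(D3) \emph{Yomdin--Gromov parametrization}, in the cellular form of \cite{BN}. A definable subset of $]0,1[^n$ is the union of the images of finitely many definable $C^1$ maps with first derivatives bounded by $1$, of the following kind. Each is defined on a product of $n$ factors equal to $]0,1[$ or $\{0\}$. Its $i$-th component depends only on the first $i$ variables and is strictly increasing in the $i$-th one.

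We also use the version for families \cite{PW}. In a definable family of subsets of a fixed cube, each of dimension $\leq d$, every member is covered by a uniformly bounded number of $C^1$ images of $]0,1[^d$ with first derivatives bounded by $1$.

\smallskip
(D4) \emph{Arrangements} \cite{Ba,ADHMS}. Fix a definable family of subsets of a definable set $X$. Any $n\geq1$ members of the family cut $X$ into $O(n^{\dim X})$ nonempty Boolean atoms.

\subsection{Families of isolated orbits}

Let $(M,\Omega,H,F)$ be analytic. We embed $M$ as a closed analytic submanifold of a Euclidean space \cite{G} and use the induced distance. Fix a compact subanalytic set $B\subset M$.

\begin{lemma}\label{lem:fam}
The union of the isolated orbits contained in the interior of $B$ is a finite union of subanalytic sets $\jT$ of the following kind.

The set $\jT$ lies in some $\Sigma_d$, and $V=F(\jT)$ has dimension $\leq d$. For each $c\in V$, the set $O_c=\jT\cap F^{-1}(c)$ is a single isolated orbit. After renumbering, $X^{f_1},\dots,X^{f_d}$ are independent on $\jT$; let $\Phi$ be the action of $\R^d$ that they generate.

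There are an integer $k\leq d$, a constant $\kappa_0$ and definable maps
$$\sigma:V\to\jT,\qquad\tau:\jT\to\R^d,\qquad\omega:V\to\R^d,\qquad\Pi:V\to{\rm Mat}_{d\times k}(\R)$$
such that, for $c\in V$ and $x\in O_c$:

(i) $\sigma(c)\in O_c$, $\tau(\sigma(c))=0$ and $x=\Phi(\tau(x),\sigma(c))$;

(ii) $\Pi(c)$ is injective and $\Pi(c)\Z^k$ is the isotropy group of $x$;

(iii) $\ph^t(x)=\Phi(t\omega(c),x)$ for $t\in\R$;

(iv) for each $n\in\N$ there is $\kappa\in\Z^k$ with $\|\kappa\|\leq\kappa_0n$ and
$$\tau(\ph^n(x))+\Pi(c)\kappa=\tau(x)+n\omega(c).$$
\end{lemma}

\begin{proof}
$\bullet$ \emph{The families.} Apply (D1) to $F$ on $\Sigma_d\cap B$, with the subset $\Sigma_d\cap\partial B$. Keep those connected components of the model fibers which have dimension $d$ and avoid the model of $\partial B$. Each of them gives a set $\jT$, and every isolated $d$-dimensional orbit in the interior of $B$ is one of the resulting fibers $O_c$.

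Conversely, such a fiber is open and closed in $\Sigma_d\cap F^{-1}(c)$. It is therefore invariant under the flows of the $f_i$ and of $H$, which are complete on it since $B$ is compact. In a flow box for $d$ independent fields $X^{f_i}$, it is the product of a $d$-ball with a subanalytic set of dimension $0$. Hence it is an embedded submanifold in which the orbits are open, and so it is a single orbit.

Independence of a given $d$-tuple of fields is preserved by the joint flow. After subdividing $V$, the same tuple thus works on all of $\jT$. Finally $\dim V\leq d$, because $F$ has rank $\leq d$ on each stratum of $\jT$.

\smallskip
$\bullet$ \emph{The maps.} The model $Y$ of the fibers $O_c$ is homeomorphic to some $\T^k\times\R^{d-k}$. Using a triangulation, choose a base point in $Y$ and a subanalytic family of paths joining it to every point, with the constant path for the base point itself. Choose also $k$ subanalytic loops forming a basis of $\pi_1(Y)$. Transport these data to the $O_c$, and let $\sigma(c)$ be the base point.

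Let $\beta$ be the closed $\R^d$-valued form on $O_c$ dual to $X^{f_1},\dots,X^{f_d}$. It depends subanalytically on the point of $\jT$. Define $\tau(x)$ as its integral along the path to $x$, and the columns of $\Pi(c)$ as its integrals along the loops. These integrals converge absolutely, since a compact subanalytic arc has finite length. They are definable by (D2), and they satisfy (i) and (ii).

The field $X^H$ is tangent to $O_c$ and commutes with the $X^{f_i}$. So $\beta(X^H)$ is a constant $\omega(c)$, which gives (iii).

\smallskip
$\bullet$ \emph{The winding vector.} By (i)--(iii), the equation
$$\Pi(c)\kappa(x)=\tau(x)+\omega(c)-\tau(\ph(x))$$
defines a map $\kappa:\jT\to\Z^k$. It is definable, because $\ph$ is analytic near the compact invariant set $\overline\jT$. A definable subset of $\Z^k$ is finite, so $\kappa$ is bounded. Summing along the orbit gives (iv).
\end{proof}

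The maps $\tau$, $\omega$ and $\Pi$ are in general unbounded.

\subsection{Covering numbers for families of sets}

\begin{lemma}\label{lem:haus}
Let $(A_{p,c})_{(p,c)\in P\times V}$ be a definable family of nonempty subsets of a fixed cube, with $\dim V\leq d$. For each $p\in P$ and $\delta\in\,]0,1[$, the set $V$ can be split into $O(\delta^{-d})$ classes, uniformly in $p$, such that the Hausdorff distance between $A_{p,c}$ and $A_{p,c'}$ is less than $\delta$ whenever $c$ and $c'$ are in the same class.
\end{lemma}

\begin{proof}
We may assume that $P\times V\subset\,]0,1[^r$ and $A_{p,c}\subset\,]0,1[^m$. Apply (D3) to the total space of the family, with the parameters as first coordinates. We obtain finitely many Lipschitz maps
$$(u,w)\longmapsto\big(\phi_\alpha(u),\psi_\alpha(u,w)\big),\qquad(u,w)\in U_\alpha\times W_\alpha,$$
with $\phi_\alpha$ injective. Let $J(p,c)$ be the set of $\alpha$ such that $(p,c)\in\phi_\alpha(U_\alpha)$. Set $u_\alpha(p,c)=\phi_\alpha^{-1}(p,c)$ for these $\alpha$, and $u_\alpha(p,c)=0$ for the others. Then
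$$A_{p,c}=\bigcup_{\alpha\in J(p,c)}\psi_\alpha\big(u_\alpha(p,c),W_\alpha\big).$$
So if $J(p,c)=J(p,c')$, the Hausdorff distance between $A_{p,c}$ and $A_{p,c'}$ is at most a constant times $\max_\alpha\|u_\alpha(p,c)-u_\alpha(p,c')\|$.

As $p$ varies, the images of $V$ under $c\mapsto(u_\alpha(p,c))_\alpha$ form a definable family of subsets of a cube, of dimension $\leq d$. By the second part of (D3), each is covered by $O(\delta^{-d})$ balls of radius $\delta$. Since $J$ takes finitely many values, the lemma follows.
\end{proof}

\section{The weak complexity index}

We first prove the upper bound, and then examine its two hypotheses.

\subsection{Weak complexity of systems with isolated orbits}

\begin{thm}\label{th:weak}
Let $(M,\Omega,H,F)$ be an analytic integrable system with $\ell$ degrees of freedom, and let $K$ be a compact union of isolated orbits of the joint flow. Then
$$\Cw(\ph,K\cap\Sigma_d)\leq d\quad(0\leq d\leq\ell),\qquad\hbox{and so}\qquad\Cw(\ph,K)\leq\ell.$$
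In particular, $\Cw(\ph)\leq\ell$ for every analytic strongly integrable system on a compact manifold.
\end{thm}

By the computation for action-angle systems in \cite{M1}, $\Cw(\ph,K)=\ell$ as soon as $K$ contains a neighborhood of a Liouville torus with non-degenerate torsion.

\begin{proof}
Let $B$ be a compact subanalytic neighborhood of $K$, and let $\jT\subset\Sigma_d$ be one of the families of Lemma \ref{lem:fam}. For $R\in\N$ set
$$V_R=\{c\in V\mid\|\Pi(c)\|\leq R\},\qquad Y_R=\{\Phi(v,\sigma(c))\mid c\in V_R,\ \|v\|\leq R\}.$$
Then $\jT=\bigcup_RY_R$. By the countable union property, it suffices to prove that $\Ci(\ph,Y_R)\leq d$. The vector fields are bounded on the compact invariant set $\overline\jT$, so there is a constant $L$ such that
\begin{equation}\label{eq:lip}
\|\Phi(v,y)-y\|\leq L\|v\|,\qquad\|\ph^t(y)-y\|\leq L|t|\qquad(y\in\overline\jT).
\end{equation}

{\bf 1. Covering of the section $\sigma(V_R)$.} For real $N\geq1$ and $c\in V_R$, let
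$$\Gamma_{N,c}=\big\{(t,g,y)\in[0,N]\times\R^k\times O_c\ \big|\ \|g\|\leq\kappa_0N,\ \ \tau(y)+\Pi(c)g=t\omega(c)\big\}.$$
The vector $g$ is allowed to be real, so this family is definable. Every $(t,g,y)\in\Gamma_{N,c}$ satisfies
\begin{equation}\label{eq:rep}
\ph^t(\sigma(c))=\Phi(\Pi(c)g,y).
\end{equation}
The sets $\Gamma_{N,c}$ are nonempty and lie in a cube of side $O(N)$. Fix $\delta>0$ and apply Lemma \ref{lem:haus} after rescaling. It splits $V_R$ into $O(N^d)$ classes, in each of which the sets $\Gamma_{N,c}$ are at Hausdorff distance less than $\delta$ from one another.

Let $c,c'$ be in the same class, let $n\leq N$ be a non-negative integer, and set $y=\ph^n(\sigma(c))$. By Lemma \ref{lem:fam}(iv), $(n,\kappa,y)\in\Gamma_{N,c}$ for some \emph{integer} vector $\kappa$. Choose $(t',g',y')\in\Gamma_{N,c'}$ within $\delta$ of this point. Since $\Pi(c')\kappa$ is a period of $O_{c'}$, equation (\ref{eq:rep}) gives
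$$\ph^{t'}(\sigma(c'))=\Phi\big(\Pi(c')(g'-\kappa),y'\big).$$
It now follows from (\ref{eq:lip}) that
$$\|\ph^n(\sigma(c'))-\ph^n(\sigma(c))\|\leq(L+LR+1)\,\delta.$$
Thus $\sigma(V_R)$ is covered by $O(N^d)$ sets of arbitrarily small prescribed $d_N$-diameter.

\smallskip
{\bf 2. Covering of $Y_R$.} The action $\Phi$ commutes with $\ph$ and is uniformly continuous on $\{\|v\|\leq R\}\times\overline\jT$. So, given $\eps>0$, there is $\delta'>0$ independent of $N$ such that
$$\|v-v'\|\leq\delta'\ \hbox{ and }\ d_N(y,y')\leq\delta'\quad\Longrightarrow\quad d_N\big(\Phi(v,y),\Phi(v',y')\big)<\eps$$
for $\|v\|,\|v'\|\leq R$. Together with step 1 this gives $G_N(Y_R,\eps)=O(N^d)$.
\end{proof}

\subsection{A smooth strongly integrable system with infinite index}

\begin{prop}\label{prop:smooth}
There is a $C^\infty$ strongly integrable system on $(S^2)^4$ with $\Cw(\ph)=\infty$.
\end{prop}

\begin{proof}
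The first factor will be a slow clock. At its $n$-th stage it runs $n^2$ iterates of a very small horseshoe and then undoes them.

Let $w=(q,p)$ and $z$ be local symplectic coordinates on the first two spheres. Let $(\theta,I)$ and $(\psi,J)$ be cylindrical coordinates on the last two, with angles modulo $1$ and heights in $[-1,1]$. Throughout, $n\geq n_0$ with $n_0$ large.

\smallskip
{\bf 1. The clock.} Let $Q_n=\{|q+1/n|\leq n^{-3},\ |p|\leq n^{-3}\}$. Use a radial partition of unity, with derivatives bounded by powers of $n$, to build a smooth function $v(w)$ which is flat at $0$ and positive elsewhere. We require that $v=e^{-n}$ on $Q_n$, and that $v\geq e^{-n}$ for $|w|\geq1/n-n^{-3}$. Set $h(q,p)=\int_0^pv(q,p')\,dp'$. Its only critical point near $0$ is $0$, and $h=e^{-n}p$ on $Q_n$. Extend $h$ to the sphere with finitely many critical points.

\smallskip
{\bf 2. The program of the $n$-th stage.} Take a compactly supported Hamiltonian diffeomorphism $\Gamma$ of the open unit disc which contains a Smale horseshoe. There are disjoint compact sets $R_0,R_1$ and a smooth arc $\gamma$, defined on $[-1,1]$, with the following property. For each $\xi\in\{0,1\}^\N$, some $I_\xi\in\,]-1,1[$ satisfies $\Gamma^j(\gamma(I_\xi))\in R_{\xi_j}$ for all $j\geq0$. Let $\rho$ be a smooth compactly supported function on the disc, equal to $0$ on $R_0$ and to $1/2$ on $R_1$.

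Choose two time-dependent Hamiltonians $a(t,z,I)$ and $b(t,z,J)$, compactly supported in $0<t<1$ and $|z|<1$, as follows. The time-one map of $a$ sends $z=0$ to $\gamma(I)$. The function $b$ is supported in $|J|<1$, and its time-one map acts on $J=0$ by
$$(z,\psi)\longmapsto(\Gamma(z),\psi+\rho(z)).$$
To obtain $b$, run first $J\rho(z)$ and then a Hamiltonian generating $\Gamma$, both cut off in $J$.

Put $r_n=n^{-5}$. Concatenate one copy of $r_n^2\,a(t,z/r_n,I)$ and $n^2$ copies of $r_n^2\,b(t,z/r_n,J/r_n^2)$. Rescale the total time interval to $q\in[-1/n-n^{-3},-1/n]$, and extend the result so that it is odd about $q=-1/n$. We obtain a smooth function $g_n(q,z,I,J)=O(n^{-5})$, supported in $|z|<r_n$. Its derivatives of each given order are bounded by a power of $n$.

\smallskip
{\bf 3. The Hamiltonian.} Let $\beta$ be a cutoff supported in $]-\frac12,\frac12[$ and equal to $1$ near $0$. On the box $Q_n\times(S^2)^3$, the equation
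$$P=p+\beta(n^3P)\,g_n$$
defines a smooth function $P$, because $n^3g_n$ is small. It equals $p$ near the boundary of the box and for $|z|\geq r_n$. Its derivatives of each order are bounded by a power of $n$. Set $H=e^{-n}P$ on the $n$-th box and $H=h$ outside the boxes. Then $H$ is smooth, and $H-h$ is flat along $w=0$.

Along the flow of $P$ one has $dt/dq=1-n^3\beta'(n^3P)g_n$. With $q$ as time, the last three factors follow the Hamiltonian $\beta(n^3P)g_n$. Since $g_n$ is odd, they leave the box in the state in which they entered it, and the transit time is $2n^{-3}$.

Define $\Theta$ on the box by following the flow of $P$ back to the entrance, and then the flow of $p$ forward for the same time. This map is symplectic and preserves $I$ and $J$. By the previous paragraph it is the identity near the boundary of the box, and also for $|z|\geq r_n$. So $\Theta$ extends by the identity to a symplectic diffeomorphism of the complement of $\mathscr A=\{w=0,\ z=0\}$, and $H=h\circ\Theta$ there.

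\smallskip
{\bf 4. Strong integrability.} Let $\chi$ be a function on the second sphere with finitely many critical points, one of which is $z=0$. We may take it radial near $0$, with $C^n$ norm on $\{|z|\leq r_n\}$ smaller than any prescribed positive sequence. We can thus make the $C^n$ norm of $\chi\circ\Theta-\chi$ on the $n$-th box less than $1/n$. Then $\chi\circ\Theta$ extends smoothly across $\mathscr A$, and differs from $\chi$ by a function which is flat there.

The product map $F_0=(h,\chi,I,J)$ is a strong integral. The map $F=(H,\chi\circ\Theta,I,J)$ is an integral for $H$, and it equals $F_0\circ\Theta$ outside $\mathscr A$. So the conditions of strong integrability hold outside $\mathscr A$.

At a point $x\in\mathscr A$, the rank $d$ of $F$ is the number of functions among $I,J$ which are regular at $x$. At nearby points outside $\mathscr A$ the rank is larger, since one of $h,\chi$ is regular at their images under $\Theta$. Near $x$ the set $\Sigma_d$ is therefore the same for $F$ and $F_0$, and $F=F_0$ on it. Hence $F$ is a strong integral.

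\smallskip
{\bf 5. The index.} Let $x_\xi$ be the point with $q=-1/n_0-n_0^{-3}$ and $I=I_\xi$, all other coordinates being $0$. Along its orbit $H=0$ and $\dot q=v(q,0)$, independently of $\xi$. The orbit enters every box with $z=0$ and $\psi=0$, and it leaves the $n$-th box before time $e^n$. In that box, after $j\leq n^2$ copies of $b$,
$$\psi=\tfrac12(\xi_0+\dots+\xi_{j-1})\pmod 1.$$
By (R2), if $\eps$ is small and $N\geq e^n+1$, all the points $x_\xi$ in a given $(N,\eps)$-ball have the same first $n^2$ symbols. Their Bernoulli measure is at most $2^{-n^2}$. For $n=[\log(N-1)]$ this is $O(N^{-s})$ for every $s$, and (R1) gives $\Cw(\ph)=\infty$.
\end{proof}

\subsection{Analytic systems with non-isolated orbits}

Here and in Section 4, angles are taken modulo $2\pi$. We remove the poles of an integral by multiplying it by a power of $H$. This is an analytic counterpart of the flat factors used in \cite{BT}.

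\begin{prop}\label{prop:analytic}
For $\ell\geq4$ and $\delta>0$, there is an analytic integrable system with $\ell$ degrees of freedom and a Liouville region $K$ such that $\Cw(\ph,K)\geq2\ell-6-\delta$. In particular, $\Cw\leq\ell$ fails on Liouville regions for $\ell\geq7$.
\end{prop}

\begin{proof}
Let $m=\ell-3$ and $M=T^*\T^3\times\R^{2m}$, with conjugate pairs $(\theta,I)$, $(\psi,J)$, $(s,p)$ and $(a_j,b_j)$, $1\leq j\leq m$. Fix a large integer $n$ and set
$$q=n+2m+2,\qquad D=\sin^2s+J^2,\qquad A_j=D^{-n-2j+1},\qquad B_j=D^{-n-2j},$$
$$H=D^q\Big(p+I\sum_j(a_j\,\partial_sA_j+b_j\,\partial_sB_j)\Big).$$
The function $H$ is analytic and divisible by $D$. Where $D\neq0$, Hamilton's equations give $\dot s=D^q$, $\dot a_j=I\dot B_j$ and $\dot b_j=-I\dot A_j$. So the functions
$$L_j=(a_j-IB_j)^2+(b_j+IA_j)^2$$
are first integrals. They commute with one another and with $I$ and $J$. Therefore $F=(I,J,H,H^{2q}L_1,\dots,H^{2q}L_m)$ is an analytic integral for $H$.

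For $0<J\leq1$, the conditions $I=0$, $H=J^{2q}$ and $L_j={\rm const}\in[1,2]$ define Liouville tori. On them $p=(J^2/D)^q\leq1$, so the closure $K$ of their union is a Liouville region. Letting $J\to0$, we see that $K$ contains
$$Y=\{\theta=\psi=I=J=p=0,\ \ s=-\pi/2,\ \ 1\leq a_j^2+b_j^2\leq2\}.$$

On the orbits issued from $Y$, the $a_j$ and $b_j$ are constant and $\dot s=\sin^{2q}s$. The function $x(t)=1/D$ increases from $1$, and grows like $t^{2/(2q-1)}$. Moreover
$$\theta(t)=\sum_j\Big(a_j(x^{n+2j-1}-1)+b_j(x^{n+2j}-1)\Big).$$
Take two points of $Y$ in the same $(N,\eps)$-ball, with $\eps$ small, and put $X=x(N-1)$. By (R2) and continuity, the difference of these two real-valued expressions is bounded by $1$ for $x\in[1,X]$. It is a polynomial in $x$ of bounded degree, so its coefficient of $x^i$ is $O(X^{-i})$.

The ball thus meets $Y$ in a set of Lebesgue measure $O(X^{-2mn})$. By (R1), $\Cw(\ph,K)\geq4mn/(2q-1)$, and this tends to $2m$ as $n\to\infty$.
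\end{proof}

\section{The complexity index}

The singularities are now arbitrary. This section is devoted to the following result.

\begin{thm}\label{th:strong}
(i) Let $K$ be a Liouville region of an analytic integrable system with $\ell$ degrees of freedom. Then $G_N(K,\eps)=O(N^{2\ell(\ell+1)})$ for each $\eps>0$. In particular
$$\Cw(\ph,K)\leq\Ci(\ph,K)\leq2\ell(\ell+1).$$
(ii) For $\ell\geq4$ and $\delta>0$, there is such a region with
$$\Ci(\ph,K)\geq2(\ell-2)(\ell-3)-\delta.$$
\end{thm}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{th:strong}(i)]
Let $B$ be a compact subanalytic neighborhood of $K$. Then $K$ lies in the union of the closures of those families $\jT$ of Lemma \ref{lem:fam} for which $d=k=\ell$. Fix one of them, and partition it into finitely many definable sets $P_j$ of diameter less than $\eps/2$. For $(t,\kappa)\in\R\times\R^\ell$, let $Z_{j,t,\kappa}$ be the set of those $x\in\jT$ for which some $y\in P_j$ satisfies
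$$F(y)=F(x)=c,\qquad\tau(y)+\Pi(c)\kappa=\tau(x)+t\omega(c).$$
These sets form a definable family, independent of $N$.

Let $0\leq n<N$ be an integer. By Lemma \ref{lem:fam}, $\ph^n(x)\in P_j$ if and only if $x\in Z_{j,n,\kappa}$ for some $\kappa\in\Z^\ell$ with $\|\kappa\|\leq\kappa_0N$. Altogether this involves $O(N^{\ell+1})$ members of the family. By (D4) they cut $\jT$ into $O(N^{2\ell(\ell+1)})$ atoms.

All the points of one atom visit the same sets $P_j$ at times $0,\dots,N-1$. So each atom has $d_N$-diameter at most $\eps/2$. Since $d_N$ is continuous, the same holds for its closure, and these closures cover $\overline\jT$.
\end{proof}

\subsection{Systems with quadratic complexity}

The idea of the construction is as follows. A clock slowly shears one angle by a large multiple of a coordinate $e$, so that the number of turns of this angle reveals the first digits of $e$. The clock then shears a second angle by a large multiple of the sine of the first, which reveals the next digits, and so on. It finally undoes these shears and starts again with another coordinate. About $2\ell$ coordinates are read in this way, each one about $\ell$ times. The main task is to keep the system analytic, which we do by blowing up the base of the clock.

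\begin{proof}[Proof of Theorem \ref{th:strong}(ii)]
Set $k=\ell-2$. Fix a large integer $a$ and put
$$b=a+k+1,\qquad A=(k+1)a.$$
The integers $b'\geq b+2$ and $\nu$ will be chosen large in step 4.

\smallskip
{\bf 1. The model.} Let $Q=\T\times\R$, with coordinates $(s,h)$ and momenta $p=(p_s,p_h)$. Let $Z=T^*\T^k$, with coordinates $(u,I)$. On $T^*Q\times Z$ consider
$$H=h^bp_s+h^{b'}(p_h^2+h-1),\qquad F=(H,\ H^\nu p_s,\ H^\nu I_1,\dots,H^\nu I_k).$$
For small $\eta>0$, the conditions
\begin{equation}\label{eq:tori}
h>0,\qquad p_s=0,\qquad H=-\eta^{b'}(1-\eta),\qquad I={\rm const}\in\eta^{2A}[1,2]^k
\end{equation}
define Liouville tori, on which $\eta\leq h<1$ and $|p_h|\leq1$.

We will modify the phase space over $2k$ distinct points of the circle $\{h=0\}$, one for each index $i\in\{1,\dots,k\}$ and each sign $\pm$. We describe the modification at one of these points, taken to be $(0,0)$, over a small square $U=\{|s|<\delta_0,\ |h|<\delta_0\}$. The $2k$ squares are disjoint.

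\smallskip
{\bf 2. The blow-up.} Let $\widetilde U\to U$ be the $k$-fold iterated blow-up with charts
$$(x_j,y_j)=(s/h^j,\ h^{j+1}/s)\quad(0\leq j<k),\qquad(x_k,y_k)=(s/h^k,\ h).$$
It is an isomorphism over $U\setminus\{0\}$. For $j<k$ one has $h=x_jy_j$. The zero set of $h$ is thus a chain of curves $E_0,\dots,E_k$ with normal crossings, where $E_j=\{y_j=0\}$ and $E_0$ is the strict transform of $\{h=0\}$. Along $E_j$, the function $h$ has order $1$ and $s$ has order $j$. The fields $h^k\partial_s$ and $h\partial_h$ lift analytically to $\widetilde U$.

Call a function \emph{moderate} if its product with some power of $h$ is analytic over $\widetilde U$. A moderate function is analytic and divisible by $h$ as soon as its order along each $E_i$ is at least $1$. Set
$$\gamma_j=\frac1{1+(s/h^j)^{2A}},\qquad\lambda=\frac1{s^{2A}+h^{2A}}=\gamma_1h^{-2A},$$
$$\Lambda_1=\log\lambda,\qquad\Lambda_j=\gamma_jh^{-a}\quad(2\leq j\leq k).$$
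In each chart, either $s/h^j$ or its inverse is a monomial, so $\gamma_j$ is analytic on $\widetilde U$. It has order $\geq2A$ along $E_i$ for $i<j$, while $1-\gamma_j$ has order $\geq2A$ along $E_i$ for $i>j$. Also $\partial_s\Lambda_1=-2As^{2A-1}\lambda$. We deduce the following facts.

\smallskip
-- The functions $\lambda^{\pm1}$, $\Lambda_2,\dots,\Lambda_k$, and the derivatives $\partial_s\Lambda_j$ and $\partial_h\Lambda_j$ for $1\leq j\leq k$, are moderate. The forms $h^{a+1}d\Lambda_j$ are analytic on $\widetilde U$.

-- For $j\geq2$, the function $\Lambda_j$ has order $\geq-a$ along every $E_i$, and order $\geq2A-a$ for $i<j$. In particular all the $\Lambda_j$ are analytic on $U\setminus\{0\}$.

-- For $j\geq1$, the function $\partial_s\Lambda_j$ has order $\geq-a-k$ along every $E_i$, and order $\geq2A-a-k$ for $i>j$.

\smallskip\noindent
Combining the last two facts, for $1\leq j<k$,
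\begin{equation}\label{eq:cross}
\Lambda_{j+1}\,\partial_s\Lambda_j\ \hbox{ has order }\geq2A-2a-k\ \hbox{ along every }E_i.
\end{equation}

{\bf 3. The gluing map.} For the point labelled $(i,\pm)$, permute the factors of $Z$ so that the $i$-th one comes first. If the sign is $-$, also shift its angle by $\pi$. In the new numbering set
$$e=I_1(1+\cos u_1),\qquad m=I_1\sin u_1,\qquad f=I_1(1-\cos u_1).$$
In the original numbering, $e=I_i(1\pm\cos u_i)$. The flow of $-m$ satisfies $\dot e=e$ and $\dot f=-f$. The flow of $e$ satisfies $\dot m=e$ and $\dot f=2m$. Put
$$S_1=-m,\qquad S_2=I_2\,e,\qquad S_j=I_j\sin u_{j-1}\quad(3\leq j\leq k).$$
Let $\Theta_j$ be the time-one map of $\Lambda_jS_j$, and let $\Theta=\Theta_k\circ\dots\circ\Theta_1$. This is an analytic symplectic diffeomorphism of $T^*(U\setminus\{0\})\times Z$ which fixes $(s,h)$. Denoting images by primes and setting $T=\Lambda_2I_2$, we have
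\begin{equation}\label{eq:theta}
\begin{aligned}
&e'=\lambda e,\qquad m'=m+Te',\qquad f'=\lambda^{-1}f+2Tm+T^2e',\\
&u'_2=u_2+\Lambda_2e',\qquad u'_j=u_j+\Lambda_j\sin u'_{j-1}\quad(3\leq j\leq k),\\
&I'_k=I_k,\qquad I'_j=I_j-\Lambda_{j+1}I_{j+1}\cos u'_j\quad(2\leq j<k),\\
&p'=p+m\,d\Lambda_1-I_2e'\,d\Lambda_2-\sum_{j\geq3}I_j\sin u'_{j-1}\,d\Lambda_j.
\end{aligned}
\end{equation}

Remove from $T^*Q\times Z$ the fibers over the $2k$ points. For each point, glue in $T^*\widetilde U\times Z$, with the primed coordinates, by means of $\Theta$. The result is a fiber bundle over the blown-up cylinder. It is an analytic symplectic manifold $M$ of dimension $2\ell$.

\smallskip
{\bf 4. Analyticity of $H$ and $F$.} Solve (\ref{eq:theta}) successively for $I_k,\dots,I_2$, then for $m,e,f$, and then for $I_1=(e+f)/2$. All these functions are polynomials in $\lambda^{\pm1},\Lambda_2,\dots,\Lambda_k$, with coefficients analytic in $(u',I')$. So the $I_j$, and also $p_s$ and $p_h$, are moderate functions on $T^*\widetilde U\times Z$.

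More precisely, we use the relations
$$m=m'-\Lambda_2I_2e',\qquad I_j=I'_j+\Lambda_{j+1}I_{j+1}\cos u'_j\quad(2\leq j<k).$$
They show that the coefficient of $d\Lambda_j$ in $p-p'$ has the form $R_j+\Lambda_{j+1}R'_j$. Here $R_j$ is analytic in $(u',I')$, and $R'_j$ is a polynomial of degree $\leq k$ in $\Lambda_2,\dots,\Lambda_k$ with such coefficients. The second term is absent for $j=k$. Hence
$$h^bp_s=h^bp'_s+\sum_jh^b\,\partial_s\Lambda_j\,R_j+\sum_{j<k}h^b\,\Lambda_{j+1}\,\partial_s\Lambda_j\,R'_j.$$
Along every $E_i$, the first term has order $\geq b-k$. The terms of the first sum have order $\geq b-a-k=1$. By (\ref{eq:cross}), those of the second sum have order at least
$$b+2A-2a-k-ka=A+1.$$
So $h^bp_s$ is analytic and divisible by $h$. For $b'$ large, the same is true of $H$. For $\nu$ large, $F$ is then analytic on $M$. The involution relations extend by continuity, and we have an analytic integrable system.

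\smallskip
{\bf 5. The Liouville region.} On the tori (\ref{eq:tori}) we have $h\geq\eta$ and $I_j\leq2\eta^{2A}$. Over $\widetilde U$, for a fixed metric on the blown-up cylinder, it follows that
$$|e'|\leq4,\qquad|\Lambda_j|\leq\eta^{-a}\ \ (j\geq2),\qquad\|d\Lambda_j\|=O(\eta^{-a-1})\ \ (j\geq1).$$
Moreover $\lambda^{-1}$ and the covector $p=p_h\,dh$ are bounded. By (\ref{eq:theta}), $I'$ and $p'$ are bounded uniformly in $\eta$. So the closure $K$ in $M$ of the union of these tori is a Liouville region.

\smallskip
{\bf 6. Separation of the orbits.} Fix a small $\eta$ and set $N=[2\pi\eta^{-b}]+2$. Consider the orbits which start outside the squares, at a common value of $s$, with
$$h=\eta,\qquad p=0,\qquad\zeta=(u,\eta^{-2A}I)\in[1,2]^{2k}.$$
They lie in $K$. Along them $\zeta$ is constant, and $(s(t),h(t))$ does not depend on $\zeta$. Since $|\dot h|\leq2h^{b'}$ and $b'\geq b+2$, we have $\eta\leq h\leq2\eta$ up to time $N$. Since $\dot s=h^b$, the angle $s$ makes a full turn before time $N-1$.

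In each square there is therefore a \emph{reading time}, at which $s=0$. At that time
$$\Lambda_2=\dots=\Lambda_k=\Lambda:=h^{-a}\geq(2\eta)^{-a},\qquad2^{-2A}\leq\lambda\eta^{2A}\leq1.$$

Call $\zeta$ \emph{good} if $|\cos u'_j|\geq c_0$ for $2\leq j<k$ at all $2k$ reading times. When the other coordinates of $\zeta$ are fixed, $u'_j$ is a translate of $u_j$. So each of these conditions fails on a set of measure $O(c_0)$. We fix $c_0>0$, independent of $\eta$, such that the good set has measure at least $1/2$.

Take two good points in the same $(N,\eps)$-ball. Write $\Delta$ for the difference between corresponding quantities on their orbits, and set $r=\|\Delta\zeta\|_\infty$. Fix one square, and regard $u'_2,\dots,u'_k$ as the real numbers given by (\ref{eq:theta}).

When $s=-\delta_0/2$, the functions $\Lambda_2,\dots,\Lambda_k$ tend to $0$ with $\eta$, so $|\Delta u'_j|<2$. By (R2), if $\eps$ is small enough independently of $\eta$, then $\Delta u'_j$ stays within $c_0/2$ of $2\pi\Z$ from that moment until the reading time. By continuity, $|\Delta u'_j|\leq c_0/2$ at the reading time. Since the points are good, we then have
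$$|\Delta\sin u'_j|\geq\tfrac12c_0\,|\Delta u'_j|\qquad(2\leq j<k).$$
Now (\ref{eq:theta}) gives
$$|\Delta u'_{j-1}|\leq\frac2{c_0\Lambda}\big(|\Delta u'_j|+r\big)\quad(3\leq j\leq k),\qquad|\Delta e'|\leq\frac1\Lambda\big(|\Delta u'_2|+r\big).$$
Starting from $|\Delta u'_k|\leq1$, we obtain
$$|\Delta e'|=O\big(\eta^{a(k-1)}+r\eta^a\big).$$

Up to factors which are common to both orbits and lie in $[2^{-2A},1]$, the $2k$ values of $e'$ at the reading times are the numbers $\eta^{-2A}I_i(1\pm\cos u_i)$. The map
$$(u,J)\longmapsto\big(J(1+\cos u),\ J(1-\cos u)\big)$$
is bi-Lipschitz on $[1,2]^2$. Therefore $r=O(\eta^{a(k-1)}+r\eta^a)$, and so $r=O(\eta^{a(k-1)})$ for small $\eta$.

Each $(N,\eps)$-ball thus meets the good set in measure $O(\eta^{2ak(k-1)})$. It follows that
$$G_N(K,\eps)\geq{\rm const}\cdot N^{2k(k-1)a/b}$$
for arbitrarily large $N$. Hence
$$\Ci(\ph,K)\geq2(\ell-2)(\ell-3)\,\frac a{a+\ell-1},$$
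and it remains to take $a$ large.
\end{proof}

\end{document}
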